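\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Laguerre eigenvalue counts on all scales]{Sharp deviation probabilities for the eigenvalue density of $\beta$-Laguerre ensembles on all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
We determine, to leading exponential order, the probability that the Marchenko--Pastur law fails on a given interval for the $\beta$-Laguerre ensemble. The exponent for finding at least (or at most) $k$ eigenvalues is $\beta$ times the least electrostatic energy of a density with that property, up to a shift of $k$ by $O(\sqrt{\log k})$. This holds for every $\beta>0$, uniformly in both dimensions and in the length and position of the interval, edges included. For short intervals inside the spectrum, one explicit formula covers moderate deviations, large deviations and overcrowding. We also find the largest and smallest counts among all intervals of a given subpolynomial mass. In particular, the local law holds at all locations simultaneously exactly above the scale $\sqrt{\log m}/m$.
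\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an $m\times n$ matrix of independent standard complex Gaussians, with $m\le n$. The ordered eigenvalues of the Wishart matrix $XX^*$ have the density
\begin{equation}\label{eq:density}
f(x)=Z^{-1}\prod_{i<j}(x_j-x_i)^\beta\prod_{i=1}^m x_i^{\beta(n-m+1)/2-1}e^{-\beta x_i/2}
\end{equation}
on $\Omega=\{0<x_1<\dots<x_m\}$, with $\beta=2$. For general $\beta>0$ and real $n\ge m$, this is the \emph{$\beta$-Laguerre ensemble}, for which I. Dumitriu and A. Edelman \cite{DE} found a tridiagonal model. Write $N_I$ for the number of eigenvalues in an interval $I\subset(0,\infty)$. On macroscopic intervals, $N_I$ is approximated by the Marchenko--Pastur law \cite{MP}, which we normalize to have mass $m$:
\[\mu(\mathrm{d}p)=\rho(p)\dd p,\qquad \rho(p)=\frac{\sqrt{(\lambda_+-p)(p-\lambda_-)}}{2\pi p}\mathbf 1_{[\lambda_-,\lambda_+]}(p),\qquad \lambda_\pm=(\sqrt n\pm\sqrt m)^2.\]

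P. Sosoe and P. Wong \cite{SW} extended this approximation to short intervals. Fix $d=m/n\in(0,1]$, a point $E$ with $(1-\sqrt d)^2<E<(1+\sqrt d)^2$, and $\delta>0$, $0<s<1$. Their theorem says that
\begin{equation}\label{eq:SW}
p_m=\PP\big(|N_I-\mu(I)|\ge\delta m^{s}\big),\qquad I=n\cdot[E-m^{-1+s},E+m^{-1+s}],
\end{equation}
decays faster than any power of $m$.

Our aim is to find the true size of such probabilities, with no restriction on the scale, the location or the ratio $m/n$. Put $\alpha=(n-m)/2$. For a positive measure $\nu$ of mass $m$ on $[0,\infty)$, let
\[\En(\nu)=\mathcal H(\nu)-\mathcal H(\mu),\qquad \mathcal H(\nu)=-\frac12\iint\log|p-q|\dd\nu\dd\nu+\int\Big(\frac p2-\alpha\log p\Big)\dd\nu,\]
with $\En(\nu)=\infty$ if $\nu$ has no first moment. For real $k$, set
\[\En_I^+(k)=\inf\{\En(\nu):\nu(I)\ge k\},\qquad \En_I^-(k)=\inf\{\En(\nu):\nu(I)\le k\}.\]
Our main result is that these energies give the exponent.

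\begin{theorem}\label{thm:main}
Let $\beta>0$ and $0<\epsilon<1$. There is a constant $C=C(\beta,\epsilon)$ such that for all $n\ge m\ge1$, all intervals $I\subset(0,\infty)$ and all integers $0\le k\le m$, with $\tau=C\sqrt{\log(2+k)}$,
\begin{align*}
(1-\epsilon)\beta\En_I^+(k-\tau)-C&\le-\log\PP(N_I\ge k)\le(1+\epsilon)\beta\En_I^+(k+\tau)+C,\\
(1-\epsilon)\beta\En_I^-(k+\tau)-C&\le-\log\PP(N_I\le k)\le(1+\epsilon)\beta\En_I^-(k-\tau)+C.
\end{align*}
\end{theorem}

The theorem concerns the leading order only. Because of the shift $\tau$, it gives no lower bound on $\PP(N_I\le k)$ for $k<\tau$, such as a gap probability, nor on $\PP(N_I\ge k)$ for $k>m-\tau$.

A first consequence is that the local law holds on any interval as soon as $\mu(I)\to\infty$, including at the hard and soft edges.

\begin{theorem}\label{thm:tail}
There are $c,C>0$, depending only on $\beta$, such that for all $n\ge m$, all intervals $I$ and all $t>0$,
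\[\PP\big(|N_I-\mu(I)|\ge t\big)\le C\exp\Big(-\frac{c\,t^2}{\log(2+\mu(I)/t)}\Big).\]
\end{theorem}

For short intervals the energies are explicit. For $b\ge0$ let
\[\vartheta(b)=\int_0^{\min(b,1)}\sqrt{\frac{b^2-p^2}{1-p^2}}\dd p,\qquad V(b)=\pi\int_1^b\sqrt{\frac{b^2-p^2}{p^2-1}}\dd p.\]
The function $\vartheta$ is an increasing bijection of $[0,\infty)$. Define $\Psi$ by
\[\Psi(\vartheta(b))=\frac{\vartheta(b)V(b)}4+\frac{\pi^2(1-b^2)}{16}.\]
Then $\Psi$ is strictly convex, $\Psi(1)=0$, $\Psi(0)=\pi^2/16$, and
\begin{equation}\label{eq:Psi}
\Psi(1+\theta)\sim\frac{\pi^2\theta^2}{4\log(1/|\theta|)}\quad(\theta\to0),\qquad \Psi(\theta)\sim\frac{\theta^2}2\log\theta\quad(\theta\to\infty).
\end{equation}
Let $J(p)=\min(\mu[0,p],\mu[p,\infty))$ be the distance from $p$ to the edges, counted in eigenvalues, and let $J(I)=\inf_IJ$.

\begin{theorem}\label{thm:bulk}
Fix $\beta>0$, and let $m,n,I,k$ vary so that, with $L=\mu(I)$,
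\[k\to\infty,\qquad \frac{|k-L|}{\sqrt{\log k}}\to\infty,\qquad \frac{k+L}{J(I)}\to0.\]
Let $A$ be the event $\{N_I\ge k\}$ if $k>L$, and $\{N_I\le k\}$ if $k<L$. Then
\[\log\PP(A)=-(1+o(1))\,\beta L^2\,\Psi(k/L).\]
\end{theorem}

By \eqref{eq:Psi}, the exponent in Theorem \ref{thm:tail} therefore has the right order for $\sqrt{\log L}\ll t=O(L)$. In the setting of \cite{SW} we obtain the following.

\begin{corollary}\label{cor:SW}
Let $\varrho=\rho(nE)/d$ be the Marchenko--Pastur probability density at $E$. The probability \eqref{eq:SW} satisfies
\[\lim_{m\to\infty}m^{-2s}\log p_m=-4\beta\varrho^2\,\Psi\Big(1+\frac{\delta}{2\varrho}\Big).\]
\end{corollary}

Theorem \ref{thm:main} is proved in Section \ref{sec:convex}. Since \eqref{eq:density} is log-concave when $\alpha$ is large, the probability of an event is controlled by the cost of deforming a typical configuration into one in the event. This cost is a sum of nonnegative pair terms, and so is $\En$. The main step, Proposition \ref{prop:smooth}, compares the two within a factor $1+\epsilon$, with no additive error growing with $m$. Its only probabilistic input is a variance bound, proved in Section \ref{sec:resolvent} both for fixed intervals and for fixed eigenvalue indices. Section \ref{sec:energy} studies $\En$ and deduces the other three statements above. In Section \ref{sec:ext} we treat all intervals of a given mass simultaneously.

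We close the introduction with earlier work. For $\beta$-ensembles with analytic one-cut potentials, rigidity is due to P. Bourgade, L. Erd\H{o}s and H.T. Yau \cite{BEY}, and the optimal local law to P. Bourgade, K. Mody and M. Pain \cite{BMP}; see also \cite{Pe,DLP}. J. Najnudel and B. Vir\'ag \cite{NV} proved logarithmic variance bounds for the Gaussian and circular ensembles. These results do not identify the exponent. On the macroscopic scale it is given by the large deviation principles of \cite{BG,HP}.

The function $\Psi$ was predicted by F. Dyson \cite{Dy} and by M. Fogler and B. Shklovskii \cite{FS}; see \cite{FW} for the edges. The result closest to ours is that of D. Holcomb and B. Valk\'o \cite{HV}, who established this rate function, and \eqref{eq:Psi}, for the $\mathrm{Sine}_\beta$ process with $k/L$ fixed. They point out that $k/L\to1$ is not covered by their theorem. Other results on the limiting processes treat overcrowding of a fixed interval \cite{HV2}, the edges \cite{Ho,Zh}, bounded $k$ \cite{VV,LZ}, and deviations of the order of the variance \cite{Ni}. In all of these $m\to\infty$ is taken first, so they do not apply to \eqref{eq:SW}.

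Several tools are borrowed. Lemma \ref{lem:loop} adapts the moment argument of \cite{BMP} to a random spectral parameter. The first inequality of Proposition \ref{prop:PL} follows Maurey \cite{Ma} and Bobkov--Ledoux \cite{BL}; see also \cite{CE}. Lemma \ref{lem:lagr} is the computation behind \cite{LP}. Log-concavity of $\beta$-ensembles is exploited in \cite{CL,BKM,Jo}, and changes of variables for them in \cite{BLS}, among many others.

\section{Tridiagonal models and resolvent estimates}\label{sec:resolvent}
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\beta$, while $c$ and $C$ may also depend on $\epsilon$. We write $\|\cdot\|_q$ for the norm of $L^q(\PP)$, and $O_2(1)$ for a random variable with $\|\cdot\|_2\lesssim1$. We set $x_0=0$ and $x_{m+1}=\infty$. The quantile function $\gamma$ of $\mu$ is defined by $\mu[0,\gamma(u)]=u$.

\subsection{Changing the parameter $n$}
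\begin{lemma}\label{lem:shift}
Let $r\in\mathbb N$, and let primes refer to the parameters $(m,n+r)$.

(a) The two ensembles can be coupled so that $|N_I-N'_I|\le r$ for all intervals $I$.

(b) For each $\nu$ there is a $\nu'$ with $\En'(\nu')\le\En(\nu)$ and $|\nu(I)-\nu'(I)|\le r$ for all $I$. The same holds with $\En$ and $\En'$ exchanged. In particular $|\mu(I)-\mu'(I)|\le r$.
\end{lemma}
\begin{proof}
Part (a) is a known interlacing \cite{FR}; here is a direct argument. By \cite{DE}, \eqref{eq:density} is the eigenvalue density of $BB^t/\beta$, where $B$ is lower bidiagonal with independent entries, diagonal $\chi_{\beta n},\dots,\chi_{\beta(n-m+1)}$ and subdiagonal $\chi_{\beta(m-1)},\dots,\chi_\beta$. Adjoin a new first column $(\chi_{\beta m},0,\dots,0)^t$. This adds a nonnegative rank-one matrix to $BB^t$.

For $l=1,\dots,m$ in turn, rotate column $m-l+1$ with the last column, so that the entries $(\chi_{\beta l},\chi_{\beta(n-m+1)})$ of row $m-l+1$ become $(\chi_{\beta(n-m+l+1)},0)$. By the beta--gamma identity, this splits the entry $\chi_{\beta(n-m+l+1)}$ of the row above into a new independent pair $(\chi_{\beta l},\chi_{\beta(n-m+1)})$. We end with a zero column and the transpose of the model for $(m,n+1)$. Repeating $r$ times gives $0\le N_{[0,p]}-N'_{[0,p]}\le r$ for all $p$.

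For (b) we use the theorem of Hiai and Petz \cite{HP}. For $\beta=2$ and parameters $(Km,Kn)$, the measures $K^{-1}\sum_i\delta_{x_i/K}$ satisfy a large deviation principle as $K\to\infty$, in the weak topology, with speed $2K^2$ and good rate function $\En$. The coupling above makes these measures and their primed versions satisfy the relation $0\le\nu[0,p]-\nu'[0,p]\le r$ for all $p$. This relation is weakly closed. Let $\mathcal U$ be a neighborhood of $\nu$, and $\mathcal U'$ the closure of the set of measures related to an element of $\mathcal U$. The lower bound for $\mathcal U$ and the upper bound for $\mathcal U'$ give $\inf_{\mathcal U'}\En'\le\En(\nu)$. Shrinking $\mathcal U$ and using compactness of level sets produces $\nu'$. The converse is identical.
\end{proof}

Shifts of $k$ by a constant can be absorbed in $\tau$. It therefore suffices to prove Theorem \ref{thm:main} when $\alpha$ exceeds a constant $\alpha_0(\beta,\epsilon)$.

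\subsection{The Marchenko--Pastur law}
For $z=E+i\eta$, $\eta>0$, let $S(z)=\sqrt{(z-\lambda_-)(z-\lambda_+)}$, with $S\sim z$ at infinity. Then $\Im S>0$ and
\[g_\mu(z):=\int\frac{\mu(\mathrm dp)}{p-z}=\frac{S-z+2\alpha}{2z},\qquad S^2=(z-2\alpha)^2-4mz.\]
On the domain $\mathcal S=\{z:\eta>0,\ \operatorname{dist}(E,[\lambda_-,\lambda_+])\le\eta\}$ we have $\arg S\in[\pi/8,7\pi/8]$, so $\Im S\gtrsim|S|$.

Put $\cN(z)=\eta|S(z)|/|z|$, and let $E\in[\lambda_-,\lambda_+]$. Since $|z-\lambda_-|\le|z|$, differentiation gives
\begin{equation}\label{eq:N1}
\tfrac12\le\eta\,\partial_\eta\log\cN\le2,\qquad \eta\,|\partial_E\log\cN|\le2,\qquad 0\le\eta\,\partial_\eta\log|S|\le1.
\end{equation}
For $s>0$ there is thus a unique $z_s(E)=E+i\eta_s(E)$ with $\cN(z_s)=s$, and $\eta_s$ is $4$-Lipschitz. Moreover,
\begin{equation}\label{eq:N2}
\mu[E-\eta,E+\eta]\le2\eta\,\Im g_\mu(z)\le\cN(z),\qquad \cN(E+i|I|)\lesssim\mu(I)\ \text{ if }E\in I\subset[\lambda_-,\lambda_+].
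\end{equation}
The second bound holds because $|S(z)/z|\lesssim\rho(p)$ for $z=E+i|I|$ and $p$ in the middle half of $I$. Next, $\lambda_-\lambda_+=4\alpha^2$ gives $\cN(E+iE)\ge\alpha$. So for $\alpha\ge1$ we have $\eta_1(E)\le E$, and hence
\begin{equation}\label{eq:N3}
\rho(E)\,\eta_1(E)\le1.
\end{equation}
Finally, for $p$ inside the support, let $\kappa(p)$ be the distance to the nearer edge. The formula for $\rho$ gives $J\lesssim\kappa\rho$ and $|\rho'|\le2\rho/\kappa\lesssim\rho^2/J$. Consequently, for $\delta\le1/2$,
\begin{equation}\label{eq:slow}
p\in I,\ \ \mu(I)\le\delta J(p)\quad\Longrightarrow\quad \sup_I|\log\rho-\log\rho(p)|\lesssim\delta,\qquad |I|\lesssim\delta p.
\end{equation}

\subsection{The resolvent at a random point}
In this subsection $\alpha\ge1+1/\beta$. Write $f\propto e^{-\beta H}$, where
\[H(x)=-\sum_{i<j}\log(x_j-x_i)+\sum_i\Big(\frac{x_i}2-\alpha'\log x_i\Big),\qquad \alpha'=\alpha+c_\beta,\quad c_\beta=\frac12-\frac1\beta.\]
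The function $H$ is convex, and $f$ vanishes on $\partial\Omega$. For a vector field $v$, put $\cG v=\beta v\cdot\nabla H-\operatorname{div}v$. If $v$ and $F$ are locally Lipschitz on $\overline\Omega$ and their derivatives grow polynomially, integration by parts gives
\begin{equation}\label{eq:ibp}
\EE[F\,\cG v]=\EE[v\cdot\nabla F].
\end{equation}
Let $g(z)=\sum_k(x_k-z)^{-1}$, $\xi=g-g_\mu$, and
\[U(z)=z-2\alpha+2zg=z-n-m+2\sum_k\frac{x_k}{x_k-z}.\]
Then $U-S=2z\xi$ and $\Im U=\eta(1+2\sum_k x_k|x_k-z|^{-2})$. Both $U$ and $S$ preserve the upper half-plane, so $|U'|\le|U|/\eta$ and $|S'|\le|S|/\eta$. For fixed $z$, let $A(z)$ be the result of applying $\cG$ to the field $(x_k/(x_k-z))_k$. A direct computation gives
\[A/\beta=\tfrac12\big(zg^2+(z-2\alpha)g+m\big)-c_\beta(zg)',\]
which is the loop equation
\begin{equation}\label{eq:loop}
U^2-S^2=8z\big(A/\beta+c_\beta(zg)'\big).
\end{equation}

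\begin{lemma}\label{lem:loop}
Let $z=z(x)$ be Lipschitz, with $\sum_k|\partial_kz|\le10$ and with values in a compact subset of $\mathcal S$. Then $\|\eta\,\xi(z)\|_4\lesssim1$.
\end{lemma}
\begin{proof}
Put $u=\eta U/z$, $u_0=\eta S/z$, $P=u^2-u_0^2$, and
\[v_k=\frac{\eta^2}{z}\,\frac{x_k}{x_k-z}=\frac{\eta^2}z+\frac{\eta^2}{x_k-z}.\]
We have $|v_k|\le2\eta$, and the derivatives of $v_k$ in $E$ and $\eta$ are $O(1)$. Since $|(zg)'|\le|U|/\eta$, equation \eqref{eq:loop} becomes $P=(8/\beta)\cG v+O(1+|u|)$. With $z$ frozen,
\[|v\cdot\nabla u|\le\frac{2\eta^3}{|z|}\sum_k\frac{x_k}{|x_k-z|^3}\le|u|.\]
The dependence through $z$ adds $O(|u|)$. Likewise $|v\cdot\nabla u_0|\lesssim|u_0|$.

Let $w=1+|u_0|$ and $Y=|P|/w$. Then $Y$ is a bounded random variable and $|u|^2\le w^2(1+Y)$. Applying \eqref{eq:ibp} to $F=\bar P|P|^2/w^4$ yields
\[\EE Y^4\lesssim\EE\big[Y^2(1+Y)+Y^3\sqrt{1+Y}\big],\]
so $\|Y\|_4\lesssim1$. Now $|U+S|\ge\Im S\gtrsim|S|$ gives $|u-u_0|\lesssim Y$ when $|u_0|\ge1$. Otherwise $|u-u_0|\le2+\sqrt{|P|}\lesssim1+Y$. As $u-u_0=2\eta\xi$, the lemma follows.
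\end{proof}

\begin{proposition}\label{prop:var}
(a) For every interval $I$, $\|N_I-\mu(I)\|_2^2\lesssim\log(2+\mu(I))$.

(b) For $0\le i\le j\le m+1$, $\|\mu[x_i,x_j]-(j-i)\|_2^2\lesssim\log(2+j-i)$.

(c) If $j_*=\min(j,m-j)$ exceeds a constant, the density $f_j$ of $x_j$ satisfies
\[\sup f_j\lesssim\rho(\gamma(j))/\sqrt{\log j_*}.\]
\end{proposition}
\begin{proof}
Let $h(E)=N_{[0,E]}-\mu[0,E]$. We let $E$ be either a constant in $[\lambda_-,\lambda_+]$, or the point of $[\lambda_-,\lambda_+]$ nearest to $x_i$, for a fixed $i$. Define
\[\psi_E(p)=-\frac2{\pi\beta}\,\Im\int_{z_1(E)}^{i\infty}\frac{p\dd z}{(p-z)S(z)},\qquad v^E=(\psi_E(x_k))_k.\]

\emph{Step 1: $h(E)=\cG v^E+O_2(1)$.} Integrate the identity
\[\frac\pi2\operatorname{sgn}t=\int_{\eta_1}^\infty\frac{t\dd\eta}{t^2+\eta^2}+\frac{\eta_1t}{t^2+\eta_1^2}+O\Big(\frac{\eta_1^2}{t^2+\eta_1^2}\Big),\qquad t=p-E,\]
against $\sum_k\delta_{x_k}-\mu$. By \eqref{eq:N2} and Lemma \ref{lem:loop},
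\[-\pi h(E)=\int_{\eta_1}^\infty\Re\xi(E+i\eta)\dd\eta+O_2(1).\]
Substituting $U=S+2z\xi$ in \eqref{eq:loop} gives
\[\xi=\frac{2A}{\beta S}+c_\beta\frac{S'-1}S+O\Big(\frac{\eta|\xi|+\eta^2|\xi'|+\eta^2|\xi|^2}{\eta\,\cN}\Big).\]
The function $(S'-1)/S$ has the primitive $\log S-\log(z-n-m+S)$, whose imaginary part is bounded. So the second term contributes $O(1)$. In the last term, the numerator at $z_s(E)$ is $O_2(1)$, by Lemma \ref{lem:loop} and Cauchy's formula on the circle of radius $\eta_s/2$. Since $\mathrm d\eta/\eta\le2\dd s/s$, this term contributes $O_2(1)$.

The first term gives $-\pi\cG v^E$, except for the part of the divergence that comes from the dependence of $E$ on $x_i$. That part is at most $|\partial_E\psi_E(p)|$ evaluated at $p=E$, which is $\lesssim|z_1|/(\eta_1|S(z_1)|)=1$.

\emph{Step 2: bounds on $\psi$.} For $E,E'\in[\lambda_-,\lambda_+]$ and $|p-E|\le\eta_1(E)$, we claim that
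\begin{equation}\label{eq:psi}
|\psi_E(p)-\psi_{E'}(p)|\lesssim\eta_1(E)\log(2+\mu[E,E']),\qquad |\psi_E(p)|\lesssim\eta_1(E)\ \text{ if }E=\lambda_\pm.
\end{equation}
Here $[E,E']$ is the interval between the two points. Let $T=|E-E'|+\eta_1(E)$. Join $z_1(E)$ to $z_1(E')$ by going up to height $4T$, across, and down. On this path,
\[|p-z||S(z)|\gtrsim\eta\,|S(z_1(E))|.\]
Indeed, on the first two legs $|S(z)|\gtrsim|S(z_1(E))|$. On the third, $|S(z)|\gtrsim(\eta/T)|S(z_1(E))|$ by \eqref{eq:N1}, and $|p-z|\gtrsim T$, because either $|E-E'|\ge2\eta_1(E)$ or $\eta_1(E')\asymp T$.

As $|p|\le2|z_1(E)|$, the integrand is $O(\eta_1(E)/\eta)$. By \eqref{eq:N1} and \eqref{eq:N2}, $\cN\lesssim1+\mu[E,E']$ at the top of the path, so $\int|\mathrm dz|/\eta\lesssim\log(2+\mu[E,E'])$. This proves the first bound. The second follows from $|S(\lambda_\pm+i\eta)|\ge(\eta/\eta_1)^{1/2}|S(z_1)|$ for $\eta\ge\eta_1$.

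\emph{Step 3: proof of (a) and (b).} By \eqref{eq:ibp}, if $F=\cG v+O_2(1)$, then
\begin{equation}\label{eq:stein}
\|F\|_2^2\lesssim1+\EE|v\cdot\nabla F|.
\end{equation}
For constant $E$, replace the indicator in $N_{[0,E]}$ by a function that decreases linearly from $1$ to $0$ on $[E,E+\eta_1]$. This changes $h(E)$ by at most $N_{[E,E+\eta_1]}\le2\eta_1\Im g(z_1)=O_2(1)$. Apply \eqref{eq:psi} and \eqref{eq:stein} to these Lipschitz versions of $h(\lambda_\pm)$ and of $h(E')-h(E)$. We get $h(\lambda_\pm)=O_2(1)$, so the number of eigenvalues outside the support is $O_2(1)$. We also get (a) for intervals inside the support. Together these give (a).

For (b), let $E,E'$ be the points of the support nearest to $x_i,x_j$, and let $F=j-i-\mu[x_i,x_j]$. Since $h(\lambda_\pm)=O_2(1)$, we have $F=h(E')-h(E)+O_2(1)$. For $v=v^{E'}-v^E$, \eqref{eq:N3} and \eqref{eq:psi} give
\[|v\cdot\nabla F|\lesssim\log(2+\mu[x_i,x_j])\le\log(2+j-i)+|F|.\]
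Now \eqref{eq:stein} proves (b).

\emph{Step 4: proof of (c).} By Pr\'ekopa's theorem $f_j$ is log-concave, so $\sup f_j\le2f_j(t)$, where $t$ is the median. By (b), $\mu[0,t]=j+O(\sqrt{\log j_*})$. Hence $J(t)\asymp j_*$ and $\rho(t)\asymp\rho(\gamma(j))$. Let $E$ be the point of the support nearest to $x_j$. Apply \eqref{eq:ibp} to $v^E$, with $F$ approximating $\mathbf 1_{x_j>t}$. This gives
\[f_j(t)|\psi_t(t)|\le\EE|\cG v^E|\lesssim\sqrt{\log j_*}.\]
On the other hand $|S(t+i\eta)|\lesssim t\rho(t)$ for $\eta\le\kappa(t)$, and $\kappa/\eta_1\ge\kappa\rho\gtrsim j_*$. Therefore
\[|\psi_t(t)|=\frac{2t}{\pi\beta}\int_{\eta_1}^\infty\frac{\Im S}{|S|^2}\,\frac{\mathrm d\eta}\eta\gtrsim\frac{\log j_*}{\rho(t)}.\qedhere\]
\end{proof}

\section{The deterministic problem}\label{sec:energy}
We use two expressions for $\En$. The first involves the convex function
\[\varphi(r)=r-1-\log r\ge0.\]

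\begin{lemma}\label{lem:lagr}
Let $\alpha>0$, and let $\nu=\Phi_\#\mu$ have finite energy, where $\Phi$ is increasing. Then
\[\En(\nu)=\iint_{p<q}\varphi\Big(\frac{\Phi(q)-\Phi(p)}{q-p}\Big)\dd\mu\dd\mu+\alpha\int\varphi\Big(\frac{\Phi(p)}p\Big)\dd\mu.\]
\end{lemma}
\begin{proof}
On the support, $-\Re g_\mu(q)+\alpha/q=1/2$. Integrating over $q>t$ gives
\[\iint_{p<t<q}\frac{\dd\mu\dd\mu}{q-p}+\alpha\int_{q>t}\frac{\dd\mu}q=\frac12\mu(t,\infty).\]
Extend $\Phi$ with $\Phi(0)=0$, and integrate this identity against $\mathrm d\Phi(t)-\mathrm dt$. This writes $\frac12\int(\Phi(p)-p)\dd\mu$ as the contribution of the terms $r-1$. The terms $-\log r$ are the rest of $\mathcal H(\nu)-\mathcal H(\mu)$.
\end{proof}

The second expression is the classical one. For a signed measure $\sigma$ of mass zero, let $Q(\sigma)=-\frac12\iint\log|p-q|\dd\sigma\dd\sigma$. This form is positive and invariant under affine maps, and
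\[\En(\nu)=Q(\nu-\mu)+\int W\dd\nu.\]
Here $W\ge0$ vanishes on $[\lambda_-,\lambda_+]$, and $|W'(p)|=|S(p)|/(2p)$ outside. By Plancherel's theorem, $|\int\phi\dd\sigma|^2\lesssim Q(\sigma)\|\phi\|_{\dot H^{1/2}}^2$. A trapezoid $\phi$ of height one, with base $\ell$ and ramps of width at least $v$, has $\|\phi\|_{\dot H^{1/2}}^2\lesssim\log(2+\ell/v)$.

\begin{lemma}\label{lem:coercive}
If $|\nu(I)-\mu(I)|\ge t$, then $\En(\nu)\gtrsim t^2/\log(2+\mu(I)/t)$.
\end{lemma}
\begin{proof}
Suppose first that $\nu(\lambda_+,\infty)\ge t/4$, and let $v=\eta_{t/16}(\lambda_+)$. The formula for $W'$ gives $W(\lambda_++v)\gtrsim\cN(\lambda_++iv)\gtrsim t$. So if half of this mass lies beyond $\lambda_++v$, then $\En(\nu)\gtrsim t^2$. Otherwise, take the trapezoid equal to one on $[\lambda_+,\lambda_++v]$, with ramps of width $v$. By \eqref{eq:N2} it has $\int\phi\dd(\nu-\mu)\ge t/16$, and again $\En(\nu)\gtrsim t^2$. The same argument applies at $\lambda_-$.

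We may thus assume that $I=[a,b]$ lies in the support and that $|\nu(I)-\mu(I)|\ge t/2$. Approximate $\mathbf 1_I$ by a trapezoid with ramps of widths $\eta_{t/8}(a)$ and $\eta_{t/8}(b)$. Place them outside $I$ if $\nu(I)>\mu(I)$, and inside otherwise. The ramps have total $\mu$-mass at most $t/4$. Hence they do not overlap, and $|\int\phi\dd(\nu-\mu)|\ge t/4$. By \eqref{eq:N1}, \eqref{eq:N2} and the Lipschitz bound on $\eta_{t/8}$, we have $\ell/v\lesssim1+(\mu(I)/t)^2$.
\end{proof}

We record the properties of $\Psi$. Let $\mathbf K,\mathbf K'$ be the complete elliptic integrals of the first kind with modulus $\min(b,1/b)$ and with the complementary modulus. Differentiation gives
\[\vartheta'(b)=\min(b,1)\mathbf K,\qquad V'(b)=\pi\min(b,1)\mathbf K'.\]
Legendre's relation reads $\vartheta V'-\vartheta'V=\pi^2b/2$. It follows that
\[\Psi'(\vartheta(b))=V(b)/2,\qquad \Psi''(\vartheta(b))=\pi\mathbf K'/(2\mathbf K).\]
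As $b\to1$ we have $\vartheta-1\sim\frac12(b-1)\log(1/|b-1|)$ and $V\sim\pi^2(b-1)/2$. As $b\to\infty$ we have $\vartheta\sim\pi b/2$ and $V\sim\pi b\log b$. This proves \eqref{eq:Psi}, and also
\begin{equation}\label{eq:regvar}
\Psi(\vartheta(b))\gtrsim(b-1)^2,\qquad \Psi(1+(1+o(1))\theta)\sim\Psi(1+\theta)\ \text{ uniformly in }\theta.
\end{equation}
For $b<1$, the formula for $\vartheta'$ gives $\vartheta(1/b)-1>1-\vartheta(b)$. Since $\mathbf K'/\mathbf K$ decreases with the modulus, $\Psi''(1+\theta)<\Psi''(1-\theta)$. Hence
\begin{equation}\label{eq:asym}
\Psi(1+\theta)<\Psi(1-\theta),\qquad 0<\theta\le1.
\end{equation}

\begin{lemma}\label{lem:flat}
Let $L=\mu(I)$, $k\ge0$ and $k+L=o(J(I))$. Then $\En_I^\pm(k)\sim L^2\Psi(k/L)$, where $\pm$ is the sign of $k-L$.
\end{lemma}
\begin{proof}
We first solve the problem for a flat background, following \cite{Dy}. Let $F_b(z)=\sqrt{(z^2-b^2)/(z^2-1)}$ and $\sigma_b=(\Re F_b(p+i0)-1)\dd p$. The Stieltjes transform of $\sigma_b$ is $i\pi(F_b-1)=O(z^{-2})$, so $\sigma_b$ has mass zero. Also $\sigma_b[-1,1]=2\vartheta(b)-2$, and $\sigma_b=-\mathrm dp$ on the two gaps where $|p|$ is between $b$ and $1$.

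The potential $-\int\log|p-q|\,\sigma_b(\mathrm dq)$ has derivative $-\pi\Im F_b$ and vanishes at infinity. It therefore equals $V(b)\mathbf 1_{[-1,1]}$ plus a nonnegative function supported on the gaps. By positivity of $Q$, every $\sigma$ with $\sigma\ge-\mathrm dp$ on the gaps satisfies
\begin{equation}\label{eq:support}
Q(\sigma)\ge Q(\sigma_b)+V(b)\,(\sigma-\sigma_b)[-1,1].
\end{equation}
Taking $\sigma=\sigma_{b'}$ shows that $Q(\sigma_b)$, as a function of $\vartheta(b)$, has derivative $2V(b)$. Thus $Q(\sigma_b)=4\Psi(\vartheta(b))$.

Now put $\theta=k/L-1$. Map $I$ affinely onto $[-1,1]$ and divide all masses by $L/2$, which divides $Q$ by $L^2/4$. By \eqref{eq:slow}, there are $\delta\to0$ and $\Lambda\to\infty$ such that the image $\hat\mu$ of $\mu$ has density in $[1-\delta,1+\delta]$ for $|p|\le4\Lambda(1+|\theta|)$. Note that $b\le\max(1,\vartheta(b))$.

For the lower bound, let $\hat\nu$ be the image of a competitor. Apply \eqref{eq:support} to $\sigma=(\hat\nu-\hat\mu)/(1+\delta)$, with $\vartheta(b)=1+\theta/(1+\delta)$. We get $\En(\nu)\ge L^2\Psi(1+\theta/(1+\delta))$.

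For the upper bound, take $\vartheta(b)=\max(0,1+\theta/(1-\delta))$ and $B=\Lambda\max(1,b)$. Let $\sigma'$ be obtained from $\sigma_b$ by spreading the part in $|p|>B$ uniformly over $B<|p|<2B$. The density of $\sigma'-\sigma_b$ is $O(|b^2-1|/p^2)$ on $|p|>B$. By scaling and \eqref{eq:regvar},
\[Q(\sigma'-\sigma_b)\lesssim(b-1)^2/\Lambda^2=o(Q(\sigma_b)).\]
The measure $\hat\mu+(1-\delta)\sigma'$ is positive and carried by the support of $\hat\mu$. If $b>0$, it gives $[-1,1]$ the required mass. If $b=0$, we also move the remaining density $O(\delta)$ from $[-1,1]$ to $[1,3]$, a perturbation with $Q=O(\delta^2)$. We conclude by \eqref{eq:regvar}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:tail} and \ref{thm:bulk} and Corollary \ref{cor:SW}, given Theorem \ref{thm:main}]
Let $L=\mu(I)$. If $t\le C\sqrt{\log(2+L)}$, the exponent in Theorem \ref{thm:tail} is bounded and there is nothing to prove. Otherwise, apply Theorem \ref{thm:main} with $\epsilon=1/2$ and $k=\lceil L+t\rceil$ or $k=\lfloor L-t\rfloor$. Then $\tau\le t/2$, and Lemma \ref{lem:coercive} gives Theorem \ref{thm:tail}.

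In Theorem \ref{thm:bulk} we have $\tau=o(k)$ and $\tau=o(|k-L|)$, and $L^2\Psi(k/L)\to\infty$ by \eqref{eq:Psi}. The result follows from Lemma \ref{lem:flat} and \eqref{eq:regvar}.

In the corollary, $L\sim2\varrho m^s$, and the upper tail dominates by \eqref{eq:asym}.
\end{proof}

\section{Convexity argument}\label{sec:convex}
In this section $\alpha$ is large. For $x,y\in\Omega$, define
\[D(y,x)=H(y)-H(x)-\nabla H(x)\cdot(y-x)=\sum_{i<j}\varphi\Big(\frac{y_j-y_i}{x_j-x_i}\Big)+\alpha'\sum_i\varphi\Big(\frac{y_i}{x_i}\Big).\]
Theorem \ref{thm:main} rests on two propositions.

\begin{proposition}\label{prop:PL}
Let $A\subset\Omega$ be a Borel set and $D_A(x)=\inf_{y\in A}D(y,x)$. Then
\[\PP(A)\le e^{-\beta\EE D_A}.\]
If $y_j$ lies in a fixed interval of length $\ell$ for all $y\in A$, then also $\PP(A)\le e\,\ell\,(\sup f_j)\,e^{-\beta\EE D_A}$.
\end{proposition}

We identify $x\in\Omega$ with its quantile function $x(u)=x_{\lceil u\rceil}$. All quantile functions are extended by $0$ for $u\le0$ and by $\infty$ for $u>m$. We write $\PP^\Phi$ for the law of $(\Phi(x_i))_i$ under $\PP$, and $\operatorname{Ent}$ for relative entropy.

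\begin{proposition}\label{prop:smooth}
For $\epsilon>0$ there are $\alpha_0$ and $R\in\mathbb N$, depending only on $\beta$ and $\epsilon$, with the following property. Let $\alpha\ge\alpha_0$, and let $\cM\subset\{0,\dots,m+1\}$ have at most five elements. Then there is an event $G$ with $\PP(G)\ge1-\epsilon$ such that in each of the cases
\begin{enumerate}
\item[(i)] $x\in G$, $y\in\Omega$, and $\cD=D(y,x)$,
\item[(ii)] $x=\gamma$, $y$ is the quantile function of a measure $\nu$, and $\cD=\En(\nu)<\infty$,
\end{enumerate}
there is a piecewise linear increasing bijection $\Phi$ of $[0,\infty)$ with
\begin{gather}
\Phi(x(i-R))\le y(i)\le\Phi(x(i+R))\quad\text{for }i\in\cM,\label{eq:marks}\\
\En(\Phi_\#\mu)\le(1+\epsilon)\cD,\qquad \operatorname{Ent}(\PP^\Phi\,|\,\PP)\le(1+\epsilon)\beta\cD.\label{eq:cost}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I$ have endpoints $a<b$. Let $A$ be $\{N_I\ge k\}$ (the first case) or $\{N_I\le k\}$ (the second case). We discard the null set on which an eigenvalue equals $a$ or $b$. It suffices to obtain factors $1\pm O(\epsilon)$ for small $\epsilon$.

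\emph{Lower bound on $\PP(A)$.} Take $\nu$ of finite energy with $\nu(I)\ge k+\tau$ in the first case, and $\nu(I)\le k-\tau$ in the second. Apply case (ii) of Proposition \ref{prop:smooth}, with $\cM$ consisting of $\lfloor\nu[0,a]\rfloor$, $\lfloor\nu[0,b]\rfloor$ and their successors. By \eqref{eq:marks},
\[|\mu(\Phi^{-1}I)-\nu(I)|\le2R+2\le\tau/2.\]
Apply Proposition \ref{prop:var}(a) to a subinterval of $\Phi^{-1}I$ of mass $k+\tau/2$ in the first case, and to $\Phi^{-1}I$ in the second. Chebyshev's inequality gives $\PP^\Phi(A)\ge1-\epsilon$, if the constant in $\tau$ is large. By the entropy inequality,
\[-\log\PP(A)\le\frac{\operatorname{Ent}(\PP^\Phi\,|\,\PP)+\log2}{\PP^\Phi(A)}\le\frac{(1+\epsilon)\beta\En(\nu)+\log2}{1-\epsilon}.\]
Now take the infimum over $\nu$.

\emph{Upper bound on $\PP(A)$.} We may assume $k\ge1$ in the first case. Partition $A$ into the sets
\[A_{j,s}=\{y\in A:\ y_{j-1}\le a<y_j,\ \lfloor\mu[a,y_j]\rfloor=s\},\qquad 1\le j\le m+1,\quad s\ge0,\]
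and consider a nonempty one. In the first case let $j'=j+k-1$, so that $[y_j,y_{j'}]\subset I$. In the second let $j'=\min(j+k,m+1)$, so that $I\subset[y_{j-1},y_{j'}]$.

Apply case (i) of Proposition \ref{prop:smooth} with $\cM=\{0,j-1,j,j',m+1\}$. By Proposition \ref{prop:var}(b), we can shrink $G$, keeping $\PP(G)\ge1-2\epsilon$, so that on $G$
\[\big|\mu[0,x(i'\pm R)]-\mu[0,x(i\pm R)]-(i'-i)\big|\le C\sqrt{\log(2+i'-i)}\]
for all $i\le i'$ in $\cM$ and all signs. For $x\in G$ and $y\in A_{j,s}$, the measure $\nu=\Phi_\#\mu$ then has $\En(\nu)\le(1+\epsilon)D(y,x)$ and
\[\big|\nu[y_i,y_{i'}]-(i'-i)\big|\le C\sqrt{\log(2+i'-i)},\qquad i\le i'\text{ in }\cM.\]
This gives three lower bounds on $\En(\nu)$. Put $\Delta=|j-\mu[0,a]|$ and $\Lambda=\log(2+J(a))$.
\begin{itemize}
\item $\En(\nu)\ge\En_*$, where $\En_*=\En_I^+(k-\tau)$ in the first case and $\En_*=\En_I^-(k+\tau)$ in the second.
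\item $\nu[y_{j-1},y_j]\le C$, while $\mu[y_{j-1},y_j]\ge s$. By Lemma \ref{lem:coercive}, $\En(\nu)\ge cs^2-C$.
\item Using the index $0$ or $m+1$, whichever is nearer to $j$, we have $|\nu[0,a]-j|\le C\sqrt{\log(2+J(a)+\Delta)}$. Hence $|(\nu-\mu)[0,a]|\ge\Delta/2-C\sqrt\Lambda$. Lemma \ref{lem:coercive}, applied to the side of $a$ with smaller $\mu$-mass, gives $\En(\nu)\ge c\Delta^2/\Lambda-C$.
\end{itemize}
Averaging these with weights $1-\epsilon$, $\epsilon/2$, $\epsilon/2$, we find
\[\EE D_{A_{j,s}}\ge(1-4\epsilon)\En_*+c(s^2+\Delta^2/\Lambda)-C.\]
We claim that
\begin{equation}\label{eq:piece}
\PP(A_{j,s})\le C\Lambda^{-1/2}\exp\big(-(1-4\epsilon)\beta\En_*-c(s^2+\Delta^2/\Lambda)\big).
\end{equation}
Suppose that $J(a)$ is large and $s+\Delta\le J(a)/4$. By \eqref{eq:slow}, $y_j$ is confined to an interval of length $O(1/\rho(a))$. By Proposition \ref{prop:var}(c), $\sup f_j\lesssim\rho(a)\Lambda^{-1/2}$. So the second inequality of Proposition \ref{prop:PL} gives \eqref{eq:piece}. In the remaining cases the first inequality suffices, since $\Lambda^{1/2}$ is absorbed by changing $c$ and $C$.

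Summing \eqref{eq:piece} over $j$ and $s$ gives $\PP(A)\le Ce^{-(1-4\epsilon)\beta\En_*}$.
\end{proof}

We now prove the two propositions.

\begin{proof}[Proof of Proposition \ref{prop:PL}]
By inner regularity we may assume that $A$ is compact. For $0<s<1$ let
\[D_s(x)=\min_{y\in A}\frac{(1-s)H(x)+sH(y)-H((1-s)x+sy)}s.\]
By convexity and compactness, $0\le D_s\uparrow D_A$ as $s\downarrow0$. For $x\in\Omega$ and $y\in A$,
\[f((1-s)x+sy)\ge\big(f(x)e^{\beta sD_s(x)/(1-s)}\big)^{1-s}f(y)^s.\]
The Pr\'ekopa--Leindler inequality and Jensen's inequality give $0\ge\beta s\EE D_s+s\log\PP(A)$. Letting $s\to0$ proves the first bound.

For the second, let $f_j^A$ be the $j$th marginal of $f\mathbf 1_A$. The same argument on the slices $x_j=t$ and $y_j=t'$ gives
\[\log\frac{f_j((1-s)t+st')}{f_j(t)}\ge\beta s\,\EE[D_s\,|\,x_j=t]+s\log\frac{f_j^A(t')}{\sup f_j}.\]
Integrate against $f_j(t)\dd t$. By Jensen's inequality, the left side becomes at most $-\log(1-s)$. Letting $s\to0$, we get $f_j^A(t')\le e\,(\sup f_j)\,e^{-\beta\EE D_A}$. It remains to integrate over $t'$.
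\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We choose large integers $K$, $R_0$, $R_1$, in this order, and put $\delta=K^{-6}$, $R=10R_1$ and $\alpha_0=KR_1$. The implicit constants do not depend on these choices. If $m\le5R_1$, we take $G=\Omega$ and $\Phi=\mathrm{id}$. Assume from now on that $m>5R_1$.

Let
\[\cD_1=\iint_{x(u)<x(v)}\varphi\Big(\frac{y(v)-y(u)}{x(v)-x(u)}\Big)\dd u\dd v,\qquad \cD_0=\alpha\int\varphi\Big(\frac{y(u)}{x(u)}\Big)\dd u,\]
where $u,v$ range over $(0,m)$. In both cases $\cD_0+\cD_1=(1+O(1/K))\cD$. In case (ii) this is Lemma \ref{lem:lagr}.

\emph{Step 1: a grid of indices.} Let $u_0=R_0/\delta$ and
\[u_t=u_{t-1}+w_t,\qquad w_t=\big\lfloor R_0+\delta\operatorname{dist}(u_{t-1},\cM\cup\{0,m\})\big\rfloor.\]
Stop at the last $u_T\le m-R_0/\delta$. Then $w_{t+1}/w_t=1+O(\delta)$, $w_t\lesssim\delta\min(u_t,m-u_t)$, and $m-u_T\asymp R_0/\delta$. Each dyadic range contains $O(1/\delta)$ of the $w_t$, so $\sum_t1/w_t\lesssim1/(\delta R_0)$.

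The points $x(u_0),\dots,x(u_T)$ cut $(0,\infty)$ into $T+2$ intervals. Let $G$ be the event that their $\mu$-masses are $u_0,w_1,\dots,w_T,m-u_T$, each up to a relative error $\delta$. By Proposition \ref{prop:var}(b), $\PP(G^c)\lesssim\delta^{-3}/R_0$, so $\PP(G^c)\le\epsilon$ for large $R_0$. In case (ii) the masses are exact.

In both cases, \eqref{eq:slow} shows that the lengths $\ell_t=x(u_t)-x(u_{t-1})$ satisfy
\begin{equation}\label{eq:cells}
\rho(x(u_t))\,\ell_t=(1+O(\delta))w_t,\qquad \ell_{t+1}/\ell_t=1+O(\delta),\qquad \ell_t\lesssim\delta\,x(u_t).
\end{equation}

\emph{Step 2: averaging.} Let $B_t=(u_{t-1},u_t]$, and let $\bar x_t,\bar y_t$ be the averages of $x,y$ over $B_t$. For $s<t$, let $\cD_{st}$ be the contribution of $B_s\times B_t$ to $\cD_1$. By the pigeonhole principle, there is an integer $M\in[K^3,2K^3]$ with $\sum_t\cD_{t,t+M}\le\cD_1/K^3$. Note that $M\delta\lesssim1/M$. For $1\le t\le T-M$, set
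\[X_t=\frac1M\sum_{i=1}^M\bar x_{t+i},\qquad Y_t=\frac1M\sum_{i=1}^M\bar y_{t+i}.\]
Put $X_0=Y_0=0$, $e_{tt}=0$, and
\[e_{st}=\varphi\Big(\frac{Y_t-Y_s}{X_t-X_s}\Big)\quad(s\ne t).\]
Sums over $s$ and $t$ below run over positive indices. By \eqref{eq:cells},
\begin{equation}\label{eq:incr}
X_{t+1}-X_t=\frac{\bar x_{t+M+1}-\bar x_{t+1}}M=(1+O(1/M))\ell_t.
\end{equation}

We apply Jensen's inequality three times, in the form
\[\varphi\Big(\frac{\int b}{\int a}\Big)\le\frac{\int a\,\varphi(b/a)}{\int a}\qquad(a,b>0).\]
First, for $1\le s<t$, the difference $X_t-X_s$ is the average of $x(v)-x(u)$ over $1\le i\le M$, $u\in B_{s+i}$ and $v\in B_{t+i}$. The same holds for $Y$ and $y$. By \eqref{eq:cells} and \eqref{eq:incr}, each of these differences is at most $(1+O(1/\min(M,t-s)))(X_t-X_s)$. Hence
\[w_sw_te_{st}\le\Big(1+O\Big(\frac1{\min(M,t-s)}\Big)\Big)\frac1M\sum_{i=1}^M\cD_{s+i,t+i}.\]
Second, the first equality in \eqref{eq:incr} and its analogue for $Y$ give $w_t^2e_{t,t+1}\lesssim\cD_{t+1,t+M+1}$. Third, $X_t$ is an average of values $x(u)=(1+O(1/M))X_t$, which bounds $e_{0t}$ in the same way. Writing $d_t=\alpha e_{0t}+\sum_sw_se_{st}$, we obtain
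\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_{t-s\ge K}w_sw_te_{st}+\alpha\sum_tw_te_{0t}\le(1+O(1/K))\cD,\\
\sum_tw_t^2e_{t,t+1}\lesssim\cD/K^3,\qquad \sum_tw_td_t\lesssim\cD.
\end{gathered}
\end{equation}

\emph{Step 3: the map $\Phi$.} Pick $t_0$ at random from $\{t:u_t\le R_1\}$, with weights $w_t/u_t$. Independently, pick $t_1$ from $\{t\le T-M:m-u_t\le R_1\}$, with weights $w_t/(m-u_t)$. The total weights grow like $\log R_1$, so both exceed $K$ when $R_1$ is large. Put $m_0=u_{t_0}$ and $m_1=m-u_{t_1}$. Taking expectations and using \eqref{eq:sums}, we find a choice with
\begin{equation}\label{eq:ends}
m_0d_{t_0}+m_1d_{t_1}+m_0m_1e_{t_0t_1}\lesssim\cD/K.
\end{equation}
Let $\Phi$ interpolate linearly between $(0,0)$ and the points $(X_t,Y_t)$, $t_0\le t\le t_1$, and continue with slope one beyond $X_{t_1}$.

To check \eqref{eq:marks}, note that $X_t\in[x(u_t),x(u_{t+M})]$ and $Y_t\in[y(u_t),y(u_{t+M})]$. Let $i\in\cM$. The left inequality is trivial if $i\le R$. Otherwise, take the largest $t\in[t_0,t_1]$ with $u_{t+M}\le i$. Then $u_t\ge i-R$, either because $t=t_1$, or because the $M+1$ cells leading up to $i$ have width $O(R_0)$. Thus $\Phi(x(i-R))\le Y_t\le y(i)$. The right inequality is symmetric.

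\emph{Step 4: the cost of $\Phi$.} Let
\[c(p,q)=\varphi\Big(\frac{\Phi(q)-\Phi(p)}{q-p}\Big),\qquad c(p,p)=\varphi(\Phi'(p)).\]
Let $\zeta$ be either $\mu$, or the counting measure of a fresh sample from $\PP$. We claim that
\begin{equation}\label{eq:claim}
\EE\Big[\frac12\iint c\dd\zeta\dd\zeta+\alpha\int c(0,p)\dd\zeta\Big]\le(1+O(1/K))\cD,\qquad \EE\int c(p,p)\dd\zeta\lesssim\cD/K.
\end{equation}
Let $\chi_t$, $t_0\le t\le t_1$, be the piecewise linear hat functions on $[X_{t_0},X_{t_1}]$ with nodes $X_t$. Each is an average of indicators of intervals. By \eqref{eq:cells}, \eqref{eq:incr} and Proposition \ref{prop:var}(a), for large $R_0$,
\[\Big\|\int\chi_t\dd\zeta\Big\|_2\le(1+O(1/K))w_t,\qquad \|\zeta[0,X_{t_0}]\|_2\lesssim m_0,\qquad \|\zeta[X_{t_1},\infty)\|_2\lesssim m_1.\]
We bound expectations of products of two such quantities by Cauchy--Schwarz. There are three kinds of terms.

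\emph{Distant cells.} Let $p\in[X_s,X_{s+1}]$ and $q\in[X_t,X_{t+1}]$, with $t_0\le s\le t<t_1$. We have
\[\Phi(q)-\Phi(p)=\sum_{s',t'}\chi_{s'}(p)\chi_{t'}(q)(Y_{t'}-Y_{s'}),\]
and the same formula with $X$ gives $q-p$. If $t-s>K$, each $X_{t'}-X_{s'}$ that occurs is at most $(1+O(1/K))(q-p)$. By Jensen's inequality,
\[c(p,q)\le(1+O(1/K))\sum_{t'-s'\ge K}\chi_{s'}(p)\chi_{t'}(q)e_{s't'}.\]
Similarly $c(0,p)\le(1+O(1/K))\sum_t\chi_t(p)e_{0t}$ on $[X_{t_0},X_{t_1}]$. By \eqref{eq:sums}, these terms contribute at most $(1+O(1/K))\cD$.

\emph{Nearby cells.} If $t-s\le K$, convexity gives $c(p,q)\le\sum_{i=s}^te_{i,i+1}$. The total contribution is $\lesssim K^2\sum_iw_i^2e_{i,i+1}\lesssim\cD/K$.

\emph{The two end pieces.} The difference quotient of $\Phi$ is monotone in each variable on each linear piece. So on a product of two bounded pieces, $c$ is at most the sum of the values $e_{st}$ at the corners. For $q\ge X_{t_1}$, we have $c(p,q)\le c(p,X_{t_1})$ if $p<X_{t_1}$, and $c(p,q)=0$ if $p>X_{t_1}$. Since $m_0\le\alpha/K$, all terms involving an end piece contribute
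\[\lesssim m_0\sum_tw_te_{0t}+m_0d_{t_0}+m_1d_{t_1}+m_0m_1e_{t_0t_1}\lesssim\cD/K,\]
by \eqref{eq:sums} and \eqref{eq:ends}.

This proves the first part of \eqref{eq:claim}. The second part follows from
\[\EE\int c(p,p)\dd\zeta\lesssim m_0e_{0t_0}+\sum_tw_te_{t,t+1}\lesssim\cD/K.\]

With $\zeta=\mu$, \eqref{eq:claim} and Lemma \ref{lem:lagr} give the first bound in \eqref{eq:cost}. For the second, let $x$ now be the fresh sample. A change of variables, followed by \eqref{eq:ibp} with $F=1$ and $v_i=\Phi(x_i)-x_i$, gives
\begin{align*}
\operatorname{Ent}(\PP^\Phi\,|\,\PP)&=\EE\Big[\beta H(\Phi x)-\beta H(x)-\sum_i\log\Phi'(x_i)\Big]\\
&=\beta\,\EE D(\Phi x,x)+\EE\sum_i\varphi(\Phi'(x_i)).
\end{align*}
By \eqref{eq:claim}, this is at most $(1+O(1/K))\beta\cD$.
\end{proof}

\section{An extension}\label{sec:ext}
We now let the interval range over the whole spectrum. The result is a law of Erd\H{o}s--R\'enyi type. Given $L$, define $t_+>0$ and $t_-\in(0,L]$ by
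\[\beta L^2\Psi(1\pm t_\pm/L)=\log m,\]
with $t_-=L$ if the equation has no solution.

\begin{theorem}\label{thm:ER}
Let $m\to\infty$ with $n\ge m$ arbitrary, and let $L\to\infty$ with $\log L=o(\log m)$. Then, in probability,
\[\frac1{t_+}\max_{\mu(I)=L}(N_I-L)\to1,\qquad \frac1{t_-}\max_{\mu(I)=L}(L-N_I)\to1.\]
\end{theorem}

For $L\sim c\sqrt{\log m}$, the largest and smallest values of $N_I/L$ thus converge to the two roots of $\beta c^2\Psi(\theta)=1$. The lower root is replaced by $0$ when $c\le4/(\pi\sqrt\beta)$. For $\beta=2$, this constant agrees with the size of the largest gaps found in \cite{BB} for the unitary ensembles. Using Theorem \ref{thm:tail} and a union bound for larger $L$, we conclude that for $L\to\infty$,
\[\max_{\mu(I)=L}|N_I/L-1|\to0\ \text{ in probability}\quad\Longleftrightarrow\quad L/\sqrt{\log m}\to\infty.\]

\begin{proof}
Write $t$ for $t_\pm$. By \eqref{eq:Psi}, $t=m^{o(1)}$ and $t/\sqrt{\log(L+t)}\to\infty$. By \eqref{eq:regvar} and convexity, changing $L$ by a constant changes $t$ by a factor $1+o(1)$. So by Lemma \ref{lem:shift} we may assume that $\alpha$ is large.

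\emph{Upper bound.} We show that the maximum is at most $(1+2\epsilon)t$. For $t_-$ we may assume $(1+2\epsilon)t_-\le L$. It suffices to consider $O(m)$ intervals of mass $L+O(1)$ whose endpoints are integer quantiles, $0$ or $\infty$. For those with $J(I)\ge(L+t)\log m$, Theorem \ref{thm:bulk} and convexity of $\Psi$ bound the probability of a deviation $(1+\epsilon)t$ by $m^{-1-\epsilon+o(1)}$.

For the remaining $O((L+t)\log m)$ intervals we use Theorem \ref{thm:tail}. If $t\le L$, it gives a probability at most $m^{-c}$. If $t>L$, then $\log m/\log\log m\lesssim t^2\lesssim\log m$, and it gives $Ce^{-ct^2}$. In both cases the union bound tends to zero.

\emph{Lower bound for the excess.} Let $k=\lceil L+(1-\epsilon)t\rceil$, and let $G$ be the event that every interval of mass $L$ contains fewer than $k$ eigenvalues. Let
\[G_0=\Big\{\max_i|\mu[0,x_i]-i|\le\sqrt m\Big\}.\]
By Theorem \ref{thm:tail}, $\PP(G_0^c)\le m^{-2}$ for large $m$. Fix $\asymp m/L$ disjoint intervals of mass $L-1$ in $[\gamma(m/3),\gamma(2m/3)]$. Let $Z$ count those with $N_I\ge k$. By Theorem \ref{thm:bulk}, $\EE Z\ge m^{\epsilon-o(1)}$.

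Take $x\in G\cap G_0$ and $y\in G_0$. Each interval $I$ counted by $Z(y)$ contains points $y_i,y_j$ with $j-i=k-1$. Since $x\in G$, we have $\mu[x_i,x_j]>L$. By the definition of $G_0$ and \eqref{eq:slow}, $\rho$ is constant up to a factor $1+O(m^{-1/2})$ on $I\cup[x_i,x_j]$. Hence
\[\frac{y_j-y_i}{x_j-x_i}\le1-\frac1{2L}.\]
Summing over these pairs gives $D(y,x)\gtrsim Z(y)/L^2$. By Proposition \ref{prop:PL},
\[\PP(Z\ge r,\ G_0)\le\exp\big(-c\,\PP(G\cap G_0)\,r/L^2\big),\qquad r\ge1.\]
Therefore $\EE Z\lesssim L^2/\PP(G\cap G_0)$. Since $L=m^{o(1)}$, this forces $\PP(G)\to0$.

\emph{Lower bound for the deficit.} Take $k=\lfloor L-(1-\epsilon)t\rfloor$, and let $G$ be the event that every interval of mass $L$ contains more than $k$ eigenvalues. Use disjoint intervals of mass $L+1$, and let $Z$ count those with $N_I\le k$. Each of these lies in some $[y_i,y_j]$ with $j-i=k+1$, while $\mu[x_i,x_j]<L$ on $G$. If a pair $(i,j)$ arises from $q$ intervals, then
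\[\frac{y_j-y_i}{x_j-x_i}\ge q\Big(1+\frac1{2L}\Big),\]
so the pair contributes $\gtrsim q/L^2$ to $D(y,x)$. Again $D(y,x)\gtrsim Z(y)/L^2$, and we conclude as before.
\end{proof}

\end{document}
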